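# Stability of hexagonal patterns beyond the phase approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stability of hexagons against modulations of arbitrary wavelength and direction, using the amplitude equations with quadratic gradient terms. The sixth-order dispersion relation is obtained in closed form. It yields a necessary and sufficient stability criterion whenever the linearized problem is symmetric. In an explicit range of non-potential coefficients we prove that the phase equation gives the exact stability region. For larger coefficients we prove that it does not, because an oscillatory instability occurs inside the phase-stable region. Of the two diagrams with gradient terms given by Echebarria and Pérez-García, the closed one is exact and the open one contains unstable hexagons.

PACS. 47.54.+r – Pattern selection. PACS. 47.20.Ky – Nonlinearity.

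---

Hexagonal cells appear in surface-tension-driven and non-Boussinesq convection, in chemical Turing systems, in nonlinear optics and in many other driven media [1]. Near threshold they are built from three resonant roll systems, so one set of amplitude equations decides which cell sizes are stable. The stable range is usually read off from the *phase equation*, which tests only modulations of very long wavelength. The purpose of this letter is to test all modulations, and to find out when the phase equation gives the right answer.

With the quadratic gradient terms introduced by Brand [2] and completed in refs. [3,4], the amplitudes obey

$$
\begin{aligned}
\partial_tA_1={}&\epsilon A_1+\partial_1^2A_1+\alpha_0\bar A_2\bar A_3-|A_1|^2A_1-\gamma(|A_2|^2+|A_3|^2)A_1\\
&+i\beta_1(\bar A_3\partial_2\bar A_2+\bar A_2\partial_3\bar A_3)+i\beta_2(\bar A_3\partial_3\bar A_2+\bar A_2\partial_2\bar A_3)
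\end{aligned}\tag{1}
$$

and its cyclic permutations. Here $\partial_j=\mathbf n_j\cdot\nabla$, and the unit vectors $\mathbf n_j$ add up to zero. Following Echebarria and Pérez-García [5] we put $\alpha_1=\beta_1-\beta_2/2$ and $\alpha_2=\sqrt3\beta_2/2$.

Hexagons $A_j=He^{iq\mathbf n_j\cdot\mathbf x}$, $H>0$, exist when $\epsilon=q^2-\sigma+(1+2\gamma)H^2$, where $\sigma=(\alpha_0+2q\alpha_1)H$. Their homogeneous perturbations, apart from translations, decay at the rates

$$
U=2\sigma-2(\gamma-1)H^2,\qquad V=2(1+2\gamma)H^2-\sigma,\qquad W=3\sigma .\tag{2}
$$

($U=2u$ and $V=v$ in ref. [5].) We shall use the combinations

$$
\begin{gathered}
b=\frac{H(\sqrt3\alpha_1+\alpha_2)}{2\sqrt3},\qquad \delta=\frac{H(\alpha_1-\sqrt3\alpha_2)}{2},\qquad g=2q,\quad a=g-3b,\quad c=g+3b,\\
G=g^2-4\delta^2,\qquad m=a^2-\delta^2,\qquad m'=c^2-\delta^2,\qquad \eta=b^2-\delta^2 .
\end{gathered}\tag{3}
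$$

The phase diffusion coefficients found in ref. [5] then read

$$
4D_\perp=1-\frac GU,\qquad 4D_\parallel=3-\frac GU-\frac{2m}V .\tag{4}
$$

We call a hexagon *phase stable* if $U,V,W,D_\perp,D_\parallel>0$. We call it *stable* if all normal modes with nonzero modulation wavevector decay.

For $\alpha_1=\alpha_2=0$ the phase equation was derived in refs. [6–8]. Sushchik and Tsimring [8] also treated the full linearized equations, and in this case the general and long-wave boundaries are reported to coincide [8,11,12]. The gradient terms were applied to convection and Turing patterns in refs. [9], and were studied further, including distorted hexagons, by Nuz *et al.* [10]. Echebarria and Riecke [11] and Young and Riecke [12] solved the $6\times6$ eigenvalue problem for selected parameters and found short-wave instabilities in rotating systems. Ref. [11] reports no qualitatively new instability due to $\alpha_1$ or $\alpha_2$. For Swift–Hohenberg rolls a necessary and sufficient criterion was proved by Mielke [13], but we know of no such result for eq. (1) with gradient terms.

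Let us write $A_j=He^{iq\mathbf n_j\cdot\mathbf x}(1+r_j+i\phi_j)$ and take $r_j$ and $\phi_j=i\psi_j$ proportional to $e^{\lambda t+i\mathbf Q\cdot\mathbf x}$. Put $k_j=\mathbf n_j\cdot\mathbf Q$ and $K=\mathrm{diag}(k_j)$, and let $J$ be the matrix of ones. Linearizing eq. (1) gives

$$
(\lambda+K^2+S)r=(2qK-B)\psi,\qquad(\lambda+K^2+\sigma J)\psi=(2qK+B)r .\tag{5}
$$

The matrix $S$ equals $V$ on $\mathbf e_0=(1,1,1)/\sqrt3$ and $U$ on the plane orthogonal to it. The matrix $B$ has zero diagonal, and $B_{ij}=H(\beta_1k_j+\beta_2k_l)$ for distinct $i,j,l$. Since $\sum k_j=0$, this means $B=(b+\delta)JK-(b-\delta)KJ-2\delta K$.

Set $\rho=Q/2$ and $P=\rho^2$, and let $\theta$ be the angle between $\mathbf Q$ and $\mathbf n_1$. Then $K\mathbf e_0=\sqrt2\rho\,\mathbf e$, with $\mathbf e$ a unit vector in the plane orthogonal to $\mathbf e_0$. Because $\operatorname{tr}K=0$ and $\operatorname{tr}K^2=6P$, the compression of $K$ to this plane is $\rho R$, with $R$ a reflection. The vector $\mathbf f=R\mathbf e$ satisfies $\mathbf e\cdot\mathbf f=\sum k_j^3/(6\rho^3)=\cos3\theta$.

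With $r=r_0\mathbf e_0+\mathbf r$ and $\psi=\psi_0\mathbf e_0+R\boldsymbol\chi$, eqs. (5) become

$$
\begin{aligned}
(\lambda+V+2P)r_0+\sqrt2\rho\,\mathbf f\cdot(\rho\mathbf r-a_-\boldsymbol\chi)&=0,\\
(\lambda+W+2P)\psi_0+\sqrt2\rho\,\mathbf e\cdot(\rho\boldsymbol\chi-c_+\mathbf r)&=0,\\
(\lambda+U+P+2P\mathbf e\mathbf e^T)\mathbf r-g_+\rho\boldsymbol\chi+\sqrt2\rho(\rho r_0\mathbf f-c_-\psi_0\mathbf e)&=0,\\
(\lambda+P+2P\mathbf f\mathbf f^T)\boldsymbol\chi-g_-\rho\mathbf r+\sqrt2\rho(\rho\psi_0\mathbf e-a_+r_0\mathbf f)&=0,
\end{aligned}\tag{6}
$$

where $g_\pm=g\pm2\delta$, $a_\pm=a\pm\delta$ and $c_\pm=c\pm\delta$. We abbreviate this system as $(\lambda+M)Z=0$. The real matrix $M$ is symmetric exactly when $\delta=0$, which we call the *potential case*. In general its symmetric part $M_s$ is obtained by setting $\delta=0$ at fixed $q,b,U,V,W$.

Let $V_\lambda=\lambda+V+2P$ and $W_\lambda=\lambda+W+2P$. Eliminating $r_0$ and $\psi_0$ leaves the matrix $N\otimes1+X\otimes\mathbf f\mathbf f^T+Y\otimes\mathbf e\mathbf e^T$, where

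$$
\begin{gathered}
N=\begin{pmatrix}\lambda+U+P&-g_+\rho\\-g_-\rho&\lambda+P\end{pmatrix},\qquad
X=\begin{pmatrix}0&0\\0&2P\end{pmatrix}-\frac{2P}{V_\lambda}\begin{pmatrix}P&-a_-\rho\\-a_+\rho&m\end{pmatrix},\\
Y=\begin{pmatrix}2P&0\\0&0\end{pmatrix}-\frac{2P}{W_\lambda}\begin{pmatrix}m'&-c_-\rho\\-c_+\rho&P\end{pmatrix}.
\end{gathered}\tag{7}
$$

In the basis $(\mathbf f,\mathbf e)$ this matrix has diagonal blocks $N+X$, $N+Y$ and off-diagonal blocks $X\cos3\theta$, $Y\cos3\theta$. Its determinant is therefore quadratic in $\cos^23\theta$, with leading coefficient $\det X\det Y=16P^6/(V_\lambda W_\lambda)$. The determinant factorizes for $\mathbf e\perp\mathbf f$ and for $\mathbf e\parallel\mathbf f$, and these two values fix the quadratic. Hence the *complete dispersion relation* is $\Delta(\lambda)=0$, with

$$
\Delta=\det(\lambda+M)=\Delta_X\Delta_Y\sin^23\theta+\Delta_0\Delta_{XY}\cos^23\theta-16P^6\sin^23\theta\cos^23\theta .\tag{8}
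$$

The four factors do not depend on $\theta$. They are

$$
\Delta_0=\det N,\quad \Delta_X=V_\lambda\det(N+X),\quad \Delta_Y=W_\lambda\det(N+Y),\quad \Delta_{XY}=V_\lambda W_\lambda\det(N+X+Y).
$$

To expand them one uses

$$
g_+a_++g_-a_-=G+m-9\eta,\quad g_+c_++g_-c_-=G+m'-9\eta,\quad a_-c_++a_+c_-=2ac-2\delta^2 .
$$

At $\lambda=0$ they equal $P(P+U-G)$, $PE$, $PF$ and $PC$ respectively, where

$$
\begin{aligned}
E&=4UVD_\parallel+(6U+3V-18\eta)P,\qquad F=4UWD_\perp+(3W-18\eta)P,\\
C&=16P^3+C_2P^2+C_1P+4UVWD_\parallel,\\
C_2&=8U+12(V+W)-20G-144b^2,\\
C_1&=4(V-m)(U+W-m')+5VW+6UW-18\eta(V+W).
\end{aligned}\tag{9}
$$

The coefficients (4) appear as the terms of lowest order in $P$. If one of the five quantities defining phase stability is negative, there is a real positive root at small $P$.

For $p,p'>0$, the minimum of $p/\cos^23\theta+p'/\sin^23\theta$ is $(\sqrt p+\sqrt{p'})^2$. By eq. (8), $\Delta(0)$ is therefore positive in all directions if and only if

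$$
EF>0,\qquad(P+U-G)C>0,\qquad\sqrt{EF}+\sqrt{(P+U-G)C}>4P^2 .\tag{10}
$$

Stability requires $\Delta(0)>0$. Conversely, $M_s=\mathrm{diag}(K^2,K^2)+O(Q)$ is positive definite for large $Q$ when $\cos3\theta\ne0$, and it remains so as long as its determinant does not vanish. This proves our first result.

**(A)** *Stability requires (10) for all $P>0$. In the potential case $\alpha_1=\sqrt3\alpha_2$ this condition is also sufficient.*

In particular, (10) holds for a phase-stable hexagon whenever $C_1$, $C_2$ and the slopes of $E$ and $F$ are nonnegative, because then $(P+U-G)C>16P^4$.

We first apply this to $\alpha_1=\alpha_2=0$, where $G=m=m'$ and $\eta=0$. Take a phase-stable hexagon with $\gamma\ge0$. Since $V+W-U=6\gamma H^2$ and $G<U$, we have $C_2>0$. If $V\ge G$, then $C_1>0$ at once. If $V<G$, then $U-G<U-V\le W$, while $D_\parallel>0$ gives $G<3V/2$. Thus $C_1>-4VW+5VW>0$, and the hexagon is stable.

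For $-1/2<\gamma<0$ and $\alpha_0>0$, let $H\to\infty$ and use $H^2$ as the unit. Then $W\to0$, $U\to2-2\gamma$ and $V\to2+4\gamma<U$. Any $G$ between $V$ and $3UV/(V+2U)$ gives a phase-stable hexagon. But $C_1\to4(V-G)(U-G)<0$ and the constant term of $C$ tends to zero, so $C<0$ for some $P$. The coincidence of boundaries noted in refs. [8,11,12] therefore *holds for all $\gamma\ge0$ and fails for $-1/2<\gamma<0$*.

When $\delta\neq0$ the growth rates can be complex, and (10) no longer settles the question. Our main result is the following.

**(B)** *Let $\gamma>1$ and*

$$
(\sqrt3\alpha_1+\alpha_2)^2\le\gamma-1,\qquad10\,(\alpha_1-\sqrt3\alpha_2)^2\le\gamma-1 .\tag{11}
$$

*Then, for all $\alpha_0$, $\epsilon$ and $q$, every phase-stable hexagon is stable.*

To prove it we choose units in which $(\gamma-1)H^2=1$. Equations (2), (3) and (11) give

$$
b^2\le\tfrac1{12},\quad\delta^2\le\tfrac1{40},\quad W=3+\tfrac32U,\quad V+\tfrac12U>3,\quad a^2,c^2\le\tfrac74G+\tfrac{77}{40}<\tfrac74G+2 .\tag{12}
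$$

The last bound is the Cauchy–Schwarz inequality $(|g|+3|b|)^2\le\frac74(g^2+12b^2)$. We shall also need that

$$
a^2>V\quad\text{implies}\quad U>\tfrac49\quad\text{and}\quad2m<3.05\,V .\tag{13}
$$

The first inequality follows from $3-U/2<\frac74U+2$. The second follows from $D_\parallel>0$ once we know that $G/U>-1/20$. This is so because $G\ge-1/10$, and $G<0$ forces $V<2$ and hence $U>2$.

We begin with the determinants of $M$ and $M_s$. For both matrices the coefficients (9) satisfy

$$
C_2>58,\qquad C_1\ge W(U+V).
$$

Indeed, $g^2<U+1/10$ gives $C_2\ge12(V+W-U)-14>58$. By (12), the factor $U+W-m'$ lies between $0$ and $5W/3$, and $18\eta(V+W)\le W(V+3)/2$. Hence

$$
C_1/W\ge\tfrac92V+6U-\tfrac32-\tfrac{20}3\max(a^2-V,0).
$$

If $a^2\le V$, this exceeds $U+V$ by (12). Otherwise (13) shows that it is at least $V+6U-5/3>U+V$.

The slopes of $E$ and $F$ are positive as well. So (10) holds for $M$, and $\Delta(0)>0$ for every $\mathbf Q\ne0$.

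For $M_s$, the constant terms of $E$, $F$ and $C$ exceed $-(U+V)/10$, $-W/10$ and $-W(U+V)/10$ respectively. When $P\ge1/8$ it follows that $E,F>0$ and

$$
(P+U-g^2)C>(P-\tfrac1{10})(16P+58)P^2>16P^4 .
$$

By the argument leading to (A), $M_s$ is positive definite for $P\ge1/8$. All modes in that range therefore decay.

For $0<P<1/8$ we use the standard device of a diagonal change of norm. Multiply $\mathbf r$ and $\psi_0$ by $e^{s}$, and $r_0$ by $e^{s'}$. This replaces $M$ by a similar matrix $\hat M$. With $\mathbf z=\rho\boldsymbol\chi$, its quadratic form is

$$
\begin{aligned}
\mathcal Q&=(U+P)|\mathbf r|^2-2\hat g\,\mathbf r\cdot\mathbf z+|\mathbf z|^2+\mathcal Q_X+\mathcal Q_Y,\\
\mathcal Q_X&=(V+2P)r_0^2+2\sqrt2\,r_0\,\mathbf f\cdot(hP\mathbf r-\hat a\mathbf z)+2(\mathbf f\cdot\mathbf z)^2,\\
\mathcal Q_Y&=(W+2P)\psi_0^2+2\sqrt2\,\rho\psi_0\,\mathbf e\cdot(\mathbf z\cosh s-c\mathbf r)+2P(\mathbf e\cdot\mathbf r)^2,
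\end{aligned}\tag{14}
$$

where $\hat g=g\cosh s+2\delta\sinh s$, $\hat a=a\cosh s'-\delta\sinh s'$ and $h=\cosh(s-s')$.

The exponents are chosen by the following rule. Suppose $x^2-y^2\le L$ with $L\ge0$. Take the $s$ of least modulus for which $\hat x=x\cosh s+y\sinh s$ satisfies $\hat x^2\le L+P/2$. Then $\hat x$ lies between $0$ and $x$, and

$$
\sinh^2s\le\frac{y^2}{L+2P},\qquad|\hat x\sinh s|\le|y|,\qquad|x-\hat x|\le|y| .\tag{15}
$$

To see this, assume $x,y\ge0$ and $x^2>L+P/2$, since otherwise $s=0$. At $\sinh s=-y/\sqrt{L+2P}$, the bound $x\le\sqrt{L+y^2}$ gives

$$
\hat x\le(L+P)/\sqrt{L+2P}\le\sqrt{L+P/2}.
$$

So $\hat x$ reaches the value $\sqrt{L+P/2}$ no later than this point, and (15) follows. We apply the rule to $(g,2\delta)$ with a bound $L$, and to $(a,-\delta)$ with a bound $L'$. There are two cases.

*Suppose first that $m\le V$ or $G\ge U/5$.* If $m\le V$ take $(L,L')=(U,V)$, and otherwise take $(L,L')=(G,m)$. Either way,

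$$
U/5\le L\le U,\qquad L'\ge V,\qquad V(3U-L)-2UL'\ge0 .
$$

Put $\boldsymbol\zeta=\mathbf z-\hat g\mathbf r$ and $c'=c-\hat g\cosh s$. By (15), $|c'|\le3|b|+2|\delta|$, so $c'^2<1.4$. Also $P\sinh^2s\le1/20$. At fixed $\boldsymbol\zeta$ we minimize $\mathcal Q_Y$ over $\mathbf e\cdot\mathbf r$ and then over $\psi_0$. The result is

$$
\mathcal Q\ge\tilde U|\mathbf r|^2+\frac{|\boldsymbol\zeta|^2}{1+\kappa}+\mathcal Q_X,\qquad\tilde U=U+P-\hat g^2\ge\frac P2,
$$

where

$$
\kappa=\frac{2P\cosh^2s}{W-c'^2-2P\sinh^2s}\le\frac{4P\cosh^2s}{3(1+U)}<\frac1{4(1+U)} .
$$

The components perpendicular to $\mathbf f$ contribute positively. Along $\mathbf f$ there remains a form in $(r,z,r_0)$ whose $(r,z)$ block is positive definite. Its determinant, multiplied by $1+\kappa$, is

$$
\begin{aligned}
\mathcal D={}&V(3U-\hat g^2)-2U\hat a^2+P(3V+6U-2T-6\Sigma P)\\
&+2\kappa\left[\tilde U(V-\hat a^2)+2P(U-\hat g^2)-2\Sigma P^2\right],
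\end{aligned}\tag{16}
$$

with $T=\hat g^2+\hat a^2-2h\hat g\hat a$ and $\Sigma=\sinh^2(s-s')$. We bound $T$ and $\Sigma$ in turn.

If $\hat g\hat a\ge0$, then $T\le(\hat g-\hat a)^2\le9(|b|+|\delta|)^2<1.8$. If $\hat g\hat a<0$, then $|g|+|a|=3|b|$, and (15) gives $2h|\hat g\hat a|\le\hat g^2+\hat a^2+9\delta^2$. Thus $T\le18b^2+9\delta^2<1.8$ again.

Next,

$$
\Sigma\le2\sinh^2s+2\sinh^2s'+4\sinh^2s\,\sinh^2s',
$$

and $P\sinh^2s'\le1/80$. Either $V\ge1/2$, so that $\sinh^2s'\le1/20$, or $U>5$, so that $\sinh^2s\le1/10$. In both cases $\Sigma P\le0.135$.

Now insert $\hat g^2\le L+P/2$, $\hat a^2\le L'+P/2$ and $\tilde U\le U+P$ in (16). This gives

$$
\begin{aligned}
\mathcal D/P&\ge\tfrac52V+5U-2T-6\Sigma P-\kappa(U+3P+4\Sigma P)-2\kappa\tilde U(L'-V)/P\\
&>\tfrac52V+5U-4.7-2\kappa\tilde U(L'-V)/P .
\end{aligned}
$$

For $m\le V$ the last term vanishes, and $\mathcal D>0$ by (12).

For $m>V$ we have $3-\frac52G<V<\frac74G+2$, so $G>4/17$ and $\cosh^2s<1.425$. Since $\hat g^2\ge G\ge U/5$, we have $\tilde U\le\frac45(1+U)$. Moreover, $D_\parallel>0$ gives $m-V<\frac25V$. The term subtracted last is therefore less than $\frac54V$. By (12) and (13), $\frac54V+5U>5.6$, so $\mathcal D>0$ here too.

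Thus $\mathcal Q$ is positive definite and all modes decay.

*Suppose now that $m>V$ and $G<U/5$.* Here $\mathcal Q$ need not be positive, and we bound the sum of two growth rates instead. From (12),

$$
3-\tfrac12U<\tfrac7{20}U+\tfrac{77}{40},
$$

which gives $U>5/4$ and $W-c^2>5/2$. Take $s=0$ and $L'=m$, and consider

$$
\mathcal Q'=\mathcal Q-\tfrac12P|Z|^2+P(\mathbf f\cdot\boldsymbol\chi)^2 .
$$

Minimizing as before, the terms $\mathcal Q_Y-P\psi_0^2/2$ are at least $-2P|\mathbf z|^2/(W-c^2)\ge-0.1|\mathbf z|^2$. The coupling between $r_0$ and $\mathbf r$ obeys

$$
2\sqrt2hP|r_0||\mathbf r|\le Pr_0^2+2h^2P|\mathbf r|^2,\qquad h^2P\le P+\tfrac1{80}.
$$

This leaves a coefficient of $|\mathbf r|^2$ of at least $U-0.2125$. Minimizing over $\mathbf r$ costs at most

$$
\frac{U/5+0.1}{U-0.2125}\,|\mathbf z|^2\le0.34\,|\mathbf z|^2 .
$$

Therefore

$$
\mathcal Q'\ge0.06|\mathbf z|^2+3(\mathbf f\cdot\mathbf z)^2-2\sqrt2\,\hat a\,r_0\,\mathbf f\cdot\mathbf z+(V+P/2)r_0^2 .
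$$

By (13), $2\hat a^2\le2m+P<3.06\,(V+P/2)$, so the right-hand side is positive unless $\mathbf z=0$ and $r_0=0$. In that event $\mathcal Q'$ is positive definite in $(\mathbf r,\psi_0)$, because $W>c^2$. Hence $\mathcal Q'$ is positive definite.

Any conjugate pair of roots $\lambda_1,\lambda_2$ belongs to a real invariant plane of $\hat M$. So does any pair of real roots, counted with multiplicity. Taking the trace in an orthonormal basis $Z_1,Z_2$ of this plane, we find

$$
-(\lambda_1+\lambda_2)=\mathcal Q(Z_1)+\mathcal Q(Z_2)>P-P\sum_{i=1}^2(\mathbf f\cdot\boldsymbol\chi_i)^2\ge0 .
$$

So at most one root has $\operatorname{Re}\lambda\ge0$, and such a root is real and simple. It would make $\Delta(0)\le0$, which we have excluded. This completes the proof of (B).

Some restriction like (11) is unavoidable. For $\cos3\theta=0$, eq. (8) contains the factor

$$
\Delta_Y=\lambda^3+(6P+U+W)\lambda^2+\left[9P^2+(3U+4W-G-2m')P+UW\right]\lambda+PF .\tag{17}
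$$

If $W<6\eta$, then $F$ becomes negative at a finite wavenumber and a steady mode grows, whatever the values of $D_\perp$ and $D_\parallel$.

There is also an oscillatory mode. On the amplitude boundary $U=0$, with $G<0$, two roots of (17) are

$$
\lambda=\pm i\sqrt{-GP}+\left(\frac{m'}W-2\right)P+o(P),\qquad P\to0 .
$$

If $m'>2W$, fix a small $P$ for which they grow. They remain complex and growing for small $U>0$. Yet for small $U>0$ and $G<0$, both coefficients (4) are positive, and so are $V$ and $W$ when $\gamma>1$.

Let $\alpha_0>0$ and $\xi=2q/H$. The boundary $U=0$ is then $H=\alpha_0/(\gamma-1-\alpha_1\xi)$. The instability thus occurs whenever some $\xi$ satisfies

$$
\alpha_1\xi<\gamma-1,\qquad|\xi|<|\alpha_1-\sqrt3\alpha_2|,\qquad(\xi+2\alpha_1)(\xi+\alpha_1+\sqrt3\alpha_2)>6(\gamma-1).\tag{18}
$$

For $\alpha_1\ge0$ we let $\xi$ approach the smaller of its two upper limits, and consider three situations.

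- Let $d=\sqrt3\alpha_2-\alpha_1>0$ and $\alpha_1d<\gamma-1$. The limit is $\xi=d$, and the last condition becomes $\alpha_2(\alpha_1+\sqrt3\alpha_2)>\sqrt3(\gamma-1)$.
- Let $\alpha_1d\ge\gamma-1$. The limit is $\xi=(\gamma-1)/\alpha_1\le d$. The product in (18) is at least $(\xi+2\alpha_1)(2\xi+2\alpha_1)>6\alpha_1\xi$, so the last condition holds automatically.
- Let $\alpha_2=0$ and $\alpha_1^2>\gamma-1$. The limit is $\xi=(\gamma-1)/\alpha_1<\alpha_1$. The product exceeds $6\alpha_1\xi$ by $(\alpha_1-\xi)(2\alpha_1-\xi)>0$.

We have proved the following.

**(C)** *Let $\gamma>1$ and $\alpha_0>0$. The phase-stable region of the $(q,\epsilon)$ plane contains an open set of hexagons with a growing oscillatory mode if either*

$$
0\le\alpha_1<\sqrt3\alpha_2\ \text{ and }\ \alpha_2(\alpha_1+\sqrt3\alpha_2)>\sqrt3(\gamma-1),\qquad\text{or}\qquad\alpha_2=0\ \text{ and }\ \alpha_1>\sqrt{\gamma-1}.
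$$

The second situation above covers every diagram with $0<\alpha_1<\sqrt3\alpha_2$ that is "open" in the sense of ref. [5].

These results decide the two examples in fig. 4 of ref. [5], both of which have $\alpha_0=1$ and $\gamma=4$. The closed case, $\alpha_1=\alpha_2=0.5$, satisfies (11). Its phase-stable region is therefore the exact stability region, up to its marginal boundary.

The open case, $\alpha_1=1$ and $\alpha_2=2.5$, falls under (C). For a concrete point take $H=1$ and $q=5/4$, so that $\epsilon=113/16$. Then

$$
U=1,\quad V=14.5,\quad W=10.5,\quad G\simeq-4.84,\quad m\simeq-1.42,
$$

and the hexagon is phase stable. At $Q=2$, however, eq. (17) reads

$$
\Delta_Y\simeq\lambda^3+17.5\lambda^2-1.13\lambda+115.9 .
$$

This cubic has no positive root and violates the Routh–Hurwitz condition. Its complex roots are $\lambda\simeq0.2\pm2.5\,i$.

In summary, the closed form (8) gives the exact stability region in the potential case, and (B) gives it in an open range of non-potential coefficients. Results (B) and (C) together show that $\sqrt{\gamma-1}$ is the size of the gradient coefficients at which the phase approximation breaks down. The constants in (11) are not optimal, and between the two ranges we have not reduced the oscillatory boundary to a closed formula. All statements concern linear stability within eq. (1). The oscillatory mode needs no rotation, and it could be sought near the amplitude boundary $U=0$ in convective or chemical systems whose coefficients satisfy (18).
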